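\documentclass[prl,twocolumn,aps]{revtex4}
\usepackage{amsmath,amsfonts}
\begin{document}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\pa}{\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\Tr}{{\rm Tr}\,}

\title{Stable Sextic Fixed Points from Subdeterminant Vector Models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find new fixed points with a stable vacuum in $d=3$ scalar field theory. They describe $N$ vectors with $N_f$ flavors interacting through a subdeterminant potential, together with one further large vector and a critical singlet quartic coupling. For an arbitrary sextic potential we compute the large-$N_f$ effective potential on all branches and the beta function at order $1/N_f$. The original subdeterminant model is unbounded below for either sign of its coupling. Without the extra vector, the same holds for every nonzero $O(N)\times O(N_f)$ sextic fixed point of the free or Wilson-Fisher theory. With it, there is an isolated fixed point with a strictly positive effective potential, both for the Bagger-Lambert-Gustavsson value $N=4$ and for all sufficiently large $N$.
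\end{abstract}

\maketitle

Sextic couplings in three dimensions offer one of the few routes to an interacting ultraviolet fixed point in a theory of scalars alone. The standard example is the $O(M)$ model
\be
{\cal L}=\frac12(\pa\varphi)^2+\frac{32g}{M^2}(\varphi^2)^3\,,
\ee
whose beta function at large $M$ is \cite{Pisarski}
\be\label{pis}
\beta_g=\frac{288}{\pi^2M}\,g^2(1-g)\,.
\ee
The zero at $g=1$ is under control in $1/M$. However, Bardeen, Moshe and Bander \cite{BMB} showed that the large-$M$ energy is bounded below only for
\be\label{theta}
0\le g\le\theta\equiv\frac{\pi^2}{12}=0.822\ldots
\ee
It is natural to ask whether a model with more structure can bring such a fixed point inside the stable region.

Leigh, Mauri, Minic and Petkou \cite{LMMP} proposed a model with $N$ vectors $\Phi^I_a$, $a=1,..,N$, $I=1,..,N_f$, and potential $-\lambda^2N_f\det_3\rho$. Here $\rho_{ab}=\Phi^I_a\Phi^I_b/N_f$, and $\det_k\rho$ is the sum of its principal $k\times k$ minors. For $N=4$ this has the index structure of the Bagger-Lambert-Gustavsson (BLG) potential \cite{BLG}. They obtained the effective potential per flavor
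\be\label{old}
\frac{1}{24\pi}\Bigl(\sum_a\sigma_a^{3/2}+\frac{6\lambda^2}{(4\pi)^2}\sum_{a<b<c}\sqrt{\sigma_a\sigma_b\sigma_c}\Bigr)
\ee
as a function of the squared masses $\sigma_a$. It grows as $N^3$ and has its minimum at $\sigma=0$. The running of $\lambda$, which decides whether there is a conformal theory at finite $N_f$, was not computed there.

Kapoor and Prakash \cite{KP} later found the order-$1/N_f$ beta functions of all $O(N)\times O(N_f)$ sextic couplings, with several interacting zeros. Aharony, Frumkin and Mehl \cite{AFM} studied the unitary analogue with Chern-Simons fields. They included ``semi-critical'' theories, in which only some of the bilinears are made critical; in the scalar limit those beta functions contained undetermined coefficients. Sextic fixed points with stable vacua are known in the presence of gauge fields \cite{CS,DLN}, and for biconical couplings of finitely many scalars to the critical $O(M)$ model \cite{KoP,SY,CHRS}. To our knowledge, the Wilson-Fisher theory itself was not known to have a second stable fixed point in the space of its sextic couplings. We construct such fixed points below.

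Add to the $\Phi^I_a$ a vector $\chi$ with $N_\chi$ components, and take the $O(M)$-invariant quartic coupling of all $M=NN_f+N_\chi$ fields to its critical value. Our main result is the following. {\it For $N=4$ with $N_\chi=5N_f/2$, and for all sufficiently large $N$ with $N_\chi=6NN_f/5$, the order-$1/N_f$ beta functions have a nondegenerate real zero with $\lambda^2>0$, at which the large-$N_f$ effective potential is strictly positive away from the origin.} We work in the standard $1/N_f$ expansion at fixed $N$. Within it, the existence of the zeros and the positivity are established by exact inequalities.

To set up the model, let $s=\chi^2/N_\chi$ and collect the bilinears in the block matrix $R={\rm diag}(\rho,s)$. On such matrices define the normalized trace
\be
\av{R}=p\,\frac{\tr\rho}{N}+q\,s\,,\quad p=\frac{NN_f}{M}\,,\quad q=1-p\,.
\ee
The Lagrangian is
\be\label{L}
{\cal L}=\frac12(\pa\Phi)^2+\frac12(\pa\chi)^2+32M\,w(R)\,,
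\ee
where $w$ is an arbitrary homogeneous cubic polynomial. Power divergences are subtracted throughout, so $R$ can have either sign. In the {\it tricritical} theory all quadratic and quartic couplings are tuned to zero. In the {\it critical} theory the coefficient of $\av{R}^2$ is instead sent to infinity, which imposes $\av{R}=0$. At $w=0$ these are the free and the Wilson-Fisher theories.

We make $R$ an independent variable with a Hubbard-Stratonovich field $\sigma$ of the same block form. We also allow condensates, described by the matrix $\nu\ge0$ with blocks $\bar\Phi^I_a\bar\Phi^I_b/N_f$ and $\bar\chi^2/N_\chi$. Integrating out the scalars gives the leading potential per field,
\be\label{V0}
V=-\frac{\av{\sigma^{3/2}}}{12\pi}+\frac12\av{\sigma(\nu-R)}+32w(R)\,.
\ee
The saddle point equations for $\sigma$ and for the condensates are
\be\label{gap}
R=\nu-\frac{\sqrt\sigma}{4\pi}\,,\qquad\sigma\nu=0\,.
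\ee
Write $R=R_+-R_-$, with $R_\pm\ge0$ and $R_+R_-=0$. The unique solution of (\ref{gap}) is $\nu=R_+$, $\sqrt\sigma=4\pi R_-$, and therefore
\be\label{V}
V(R)=32\left[w(R)+\theta\av{R_-^3}\right].
\ee
This covers the massive, Higgs and mixed branches together; analogous formulas for one and two vectors appear in \cite{CS,RSB}. Replacing $R$ by $-R$, the condition $V\ge0$ becomes
\be\label{stab}
w(R)\le\theta\av{R_+^3}\quad\mbox{for all allowed }R\,.
\ee

The criterion (\ref{stab}) is necessary for stability because (\ref{V}) is the energy density of the Gaussian state with mass matrix $\sqrt\sigma$ and condensate $\nu$. By homogeneity, one negative value makes $V$ unbounded below \cite{f1}. The criterion also excludes inhomogeneous instabilities. The large-$M$ action of a configuration $R(x)$ is obtained by maximizing over $\sigma(x)$, so any trial $\sigma(x)\ge0$ bounds it from below. The Golden-Thompson inequality \cite{GT} gives
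\be
\Tr e^{-t(-\pa^2+\sigma)}\le(4\pi t)^{-3/2}\int d^3x\,\tr e^{-t\sigma(x)}\,.
\ee
After integration over proper time, this says that the subtracted $\frac12\Tr\ln(-\pa^2+\sigma)$ is at least $-\frac{1}{12\pi}\int\tr\sigma^{3/2}$. Choosing $\sqrt{\sigma(x)}=4\pi R_-(x)$ then bounds the action from below by $M\int V(R(x))$.

For the model of \cite{LMMP}, which is tricritical with $N_\chi=0$, Eq.~(\ref{V}) reads
\be
NV=-\lambda^2{\det}_3\,\rho+\frac{8\pi^2}{3}\,\tr\rho_-^3\,.
\ee
Its restriction to $\rho\le0$ is (\ref{old}). But for $\lambda^2>0$ it is negative at $\rho={\rm diag}(1,1,1,0,..)$, and for $\lambda^2<0$ it is negative at $\rho={\rm diag}(r,r,-1,0,..)$ with $r$ large. Hence $\sigma=0$ is not a stable vacuum for any nonzero coupling. The $N^3$ growth is itself a sign of instability. In a stable tricritical model (\ref{stab}) forces $w\le0$ for $R\le0$, so the energy per flavor at $\sigma_a=\sigma$ cannot exceed $N\sigma^{3/2}/24\pi$.

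Next we obtain the beta function from the logarithmic divergence of the $1/M$ correction to (\ref{V0}), a method also used in \cite{DLN,SY}. On block matrices $Z$, with inner product $\av{ZZ'}$, define two symmetric operators linear in $R$,
\be
LZ=\frac12\{R,Z\}\,,\qquad\av{Z\,HZ}=\frac16\,\pa_\epsilon^2\,w(R+\epsilon Z)\Big|_{\epsilon=0}\,.
\ee
Thus $\av{R\,HR}=w$, and $H=L$ when $w=\av{R^3}$. The quadratic action for the fluctuations $i\delta\sigma$ and $\delta R$ is
\be
\frac M2\int\Bigl\langle\frac14\delta\sigma\,\Pi\,\delta\sigma-i\,\delta\sigma\,\delta R+192\,\delta R\,H\delta R\Bigr\rangle\,.
\ee
In an eigenbasis of $R$, the bubble $\Pi(k)$ multiplies the matrix element $Z_{ab}$ by
\bea
\Pi_{ab}&=&\frac{1}{2\pi k}\arctan\frac{k}{\sqrt{\sigma_a}+\sqrt{\sigma_b}}\nonumber\\
&&+\frac{2\nu_a}{k^2+\sigma_b}+\frac{2\nu_b}{k^2+\sigma_a}\,,
\eea
where the $\chi$ block counts as one more diagonal entry. Expanding at large $k$ and using the first of Eqs.~(\ref{gap}), we find
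\bea
4k\,\Pi&=&1+\frac{16L}{k}+\frac{c}{k^3}+O(k^{-5})\,,\nonumber\\
c_{aa}&=&\frac{16}{3}\sigma_a\nu_a-\frac{64}{3}\sigma_aR_a\,.\label{exp}
\eea
The off-diagonal $c_{ab}$ will not be needed.

In the tricritical theory the Gaussian integrals give
\be\label{V1tri}
V_1=\frac{1}{2M}\int\!\frac{d^3k}{(2\pi)^3}\,\ln\det(1+192H\Pi)\,.
\ee
In the critical theory $\delta R$ is restricted to $\av{\delta R}=0$. Let $P$ project on this subspace, and let $\Pi_{00}=\av{1\,\Pi\,1}$. The Schur complement $\Pi'=(P\Pi^{-1}P)^{-1}$ satisfies $\det\Pi=\Pi_{00}\det\Pi'$, so that
\be\label{V1}
V_1=\frac{1}{2M}\int\!\frac{d^3k}{(2\pi)^3}\left[\ln\Pi_{00}+\ln\det(1+192H\Pi')\right].
\ee
In this case $H$ and $L$ stand for $PHP$ and $PLP$ from now on. Since $\frac12\{R,1\}=R$ and $\av R=0$, Eq.~(\ref{exp}) gives
\bea
4k\,\Pi_{00}&=&1+\frac{16\av{\sigma\nu}-64\av{\sigma R}}{3k^3}+\cdots\,,\nonumber\\
4k\,\Pi'&=&1+\frac{16L}{k}-\frac{256}{k^2}\,R\otimes R+\cdots\,,
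\eea
where $(R\otimes R)Z=R\av{RZ}$. With $z=48/k$, the determinant in (\ref{V1}) is that of
\be
1+zH+\frac{z^2}{3}HL-\frac{z^3}{9}H\,R\otimes R+\cdots\,.
\ee
The $z$ and $z^2$ terms of its logarithm are removed by tuning the relevant couplings. The $z^3$ term has coefficient $\frac13\Tr H^3-\frac13\Tr H^2L-\frac19w$. The logarithmic divergence is therefore
\bea
V_1&=&\frac{\ln\Lambda}{\pi^2M}\Bigl\{-9216\Bigl[\Tr H^2(L-H)+\frac w3\Bigr]\nonumber\\
&&\qquad+\frac43\av{\sigma\nu}-\frac{16}{3}\av{\sigma R}\Bigr\}\,.\label{log}
\eea
Comparing with (\ref{V0}), the last two terms are absorbed by renormalizing $\nu$ and $R$, with anomalous dimensions
\be\label{gam}
\gamma_\nu=\frac{8}{3\pi^2M}\,,\qquad\gamma_R=\frac{32}{3\pi^2M}\,.
\ee
The renormalization of $R$ adds $3\gamma_Rw$ to the running of $w$. In (\ref{V1tri}) only the term $\Tr H^2(L-H)$ is present. Cutoff independence now gives
\be\label{beta}
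\beta_w=\frac{288}{\pi^2M}\Bigl[\Tr H^2(L-H)+\frac49\,\varepsilon\,w\Bigr]\,,
\ee
with $\varepsilon=0$ in the tricritical theory and $\varepsilon=1$ in the critical one. This holds to all orders in $w$.

Several known results check (\ref{beta}). For a single vector it reduces to (\ref{pis}). At the Wilson-Fisher point the rank-$j$ traceless tensor has dimension \cite{rank}
\be
\Delta_j=\frac j2+\frac{4j(3j-2)}{3\pi^2M}\,.
\ee
Its anomalous parts for $j=1,2$ are $\gamma_\nu/2$ and $\gamma_R$. For $j=6$ the anomalous part is $128/\pi^2M$, which is the slope of (\ref{beta}) at $w=0$.

With $O(N)\times O(N_f)\times O(N_\chi)$ symmetry the critical theory has one marginal coupling besides those in $w$. It tilts the constraint to $\av{eR}=0$, where $e$ equals $e_1$ on the $\Phi$ block and $e_2$ on the $\chi$ block, and $\av{e^2}=1$. The term $c$ in (\ref{exp}) contributes to the divergence only through $\Pi_{00}=\av{e\,\Pi\,e}$. Hence block $i$ of $R$ has anomalous dimension $e_i^2\gamma_R$, whatever $w$ may be. Preserving the renormalized constraint requires $\delta=\ln(e_1/e_2)$ to run as
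\be\label{tilt}
\beta_\delta=\gamma_R\,(e_1^2-e_2^2)\,,
\ee
as in the biconical model \cite{KoP}. We stay at $e=1$, which is a simple zero with slope $2\gamma_R$.

We now impose $O(N)$ symmetry. Write $\rho=\alpha+X$ with $X$ traceless, and set $t_k=\tr X^k/N$. The operator $\frac12\{X,\cdot\}$ on symmetric matrices has eigenvalues $(X_a+X_b)/2$, $a\le b$. The traces of its square and cube are thus $N(N+2)t_2/4$ and $N(N+4)t_3/8$. Let $D$ be its projection on traceless matrices. Removing the singlet row and column subtracts $2t_2$ and $3t_3$ from these traces, so
\bea
&&\Tr1=n\,,\quad\Tr D=0\,,\nonumber\\
&&\Tr D^2=b\,t_2\,,\quad\Tr D^3=T\,t_3\,,\label{traces}
\eea
where
\bea
&&n=\frac{(N-1)(N+2)}{2}\,,\quad b=\frac{(N+4)(N-2)}{4}\,,\nonumber\\
&&T=\frac{N^2+4N-24}{8}\,.
\eea

Let us first show that without $\chi$ no fixed point with $w\neq0$ is stable. In the tricritical theory $w=h_0\alpha^3+3h\alpha t_2+gt_3$. Evaluating $\beta_w=0$ at $\rho=1$ gives
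\be\label{sum}
h_0^2(1-h_0)+nh^2(1-h)=0\,.
\ee
Condition (\ref{stab}) at $\rho=\pm1$ gives $0\le h_0\le\theta$. For $N\ge2$, let $X$ have equally many eigenvalues $+1$ and $-1$, and a single zero if $N$ is odd. Then $t_3=0$ and $t_2\ge2/3$, and (\ref{stab}) at $\rho=\frac12+X$ implies
\be
h\le\theta\Bigl(\frac98+\frac{1-t_2}{12t_2}\Bigr)\le\frac76\,\theta<1\,.
\ee
Both terms of (\ref{sum}) are therefore nonnegative, and $h_0=h=0$. Taking $\alpha$ large and negative in (\ref{stab}) gives $gt_3\le0$ for $X$ and for $-X$, so $w=0$. In particular all the interacting $d=3$ vector-model fixed points of \cite{KP} violate (\ref{stab}), for every $N$.

In the critical theory without $\chi$ we have $\alpha=0$ and $w=gt_3$, which vanishes identically unless $N\ge3$. A nonzero fixed point obeys $g(g-1)=4/(9T)$. For $N=3$ this has no real solution. For $N\ge4$, inserting $X=\pm{\rm diag}(N-1,-1,..,-1)$ in (\ref{stab}) gives
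\be
-\frac{\theta}{N(N-2)}\le g\le\frac{\theta(N-1)^2}{N(N-2)}<1\,.
\ee
In this range $g(g-1)\le9/[8N(N-2)]$. On the other hand $0<8T<2N(N-2)$, so $4/(9T)>16/[9N(N-2)]$. Again there is no stable solution.

The situation changes when $\chi$ is included in the critical theory. The constraint sets $s=-p\alpha/q$, and the general invariant potential is
\be\label{w}
w=p\,(3h\alpha t_2+gt_3)+\frac{qx}{p}\,s^3\,.
\ee
This is a linear combination of $\det_3\rho$, $s\det_2\rho$ and $s^3$. Since $\det_3\rho=\frac N3t_3+O(\alpha)$, the subdeterminant coupling of \cite{LMMP} is $\lambda^2=-96g$.

The norm on the constraint surface is $\av{R^2}=p(\alpha^2/q+t_2)$. In an orthonormal basis adapted to the singlet and traceless directions,
\be
H=\begin{pmatrix}-px\alpha/q&\sqrt q\,h\,X^{\top}\\ \sqrt q\,h\,X&h\alpha+gD\end{pmatrix},
\ee
where $X$ is regarded as a vector, with $X^\top X=t_2$ and $X^\top DX=t_3$. The operator $L$ is the special case $h=g=1$, $px=p-q$. Multiplying out with (\ref{traces}), the bracket in (\ref{beta}) becomes $B_1\alpha^3+B_2\alpha t_2+B_3t_3$, with
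\bea
B_1&=&nh^2(1-h)+\frac{p^2x}{q^3}\Bigl[x(q-p+px)-\frac{4q}{9}\Bigr],\nonumber\\
B_2&=&h^2(4q-p-3qh)-pxh(2-3h)\nonumber\\
&&+\,bg(g+2h-3gh)+\frac43ph\,,\label{B}\\
B_3&=&Tg^2(1-g)+qh(h+2g-3gh)+\frac49pg\,.\nonumber
\eea
The individual beta functions are
\be\label{betas}
(\beta_x,\beta_h,\beta_g)=\frac{288}{\pi^2NN_f}\Bigl(-\frac{q^2}{p}B_1,\ \frac13B_2,\ B_3\Bigr)\,.
\ee

Before solving these equations we reduce (\ref{stab}) to a condition on the couplings. Suppose $h>0$ and $g<0$, and define
\bea
&&\hat h=(N-1)h\,,\quad\hat g=-(N-1)(N-2)g\,,\nonumber\\
&&\hat\theta=\theta(N-1)/N\,.
\eea
We claim that $V(R)>0$ for every allowed $R\ne0$ provided that
\be\label{crit}
0<x<\theta p\,,\qquad\hat g<3\hat h-2\sqrt{\hat h^3/\hat\theta}\,.
\ee
To see this, put $f(y)=\theta(\alpha+y)_+^3+|g|y^3$ and write
\bea
\frac{\theta\av{R_+^3}-w}{p}&=&\frac1N\sum_af(X_a)-3h\alpha t_2\nonumber\\
&&+\frac{p}{q^2}\left(\theta p\,\alpha_-^3+x\alpha^3\right).\label{U}
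\eea
By the first condition in (\ref{crit}), the second line is positive unless $\alpha=0$. This settles the case $X=0$. Otherwise define $u>0$ by $t_2=(N-1)u^2$. Tracelessness and the Cauchy-Schwarz inequality give $X_a\ge y_0\equiv-(N-1)u$.

We bound the sum by a classical interpolation argument \cite{KS}. Let $Q$ be the quadratic that equals $f$ at $y_0$ and is tangent to it at $u$. Then $f(y)-Q(y)$ is $(y-y_0)(y-u)^2$ times a third divided difference of $f$. That difference is nonnegative because $f''$ is nondecreasing, so $f\ge Q$ for $y\ge y_0$. The sum $\sum_aQ(X_a)$ depends only on the first two moments of $X$, which are those of ${\rm diag}(u,..,u,y_0)$. Hence
\be
\sum_af(X_a)\ge(N-1)f(u)+f(y_0)\,.
\ee
The first line of (\ref{U}) is therefore at least
\be
\hat\theta(\alpha+u)_+^3-3\hat h\alpha u^2-\hat gu^3\,.
\ee
Its minimum over $\alpha$ is $(3\hat h-2\sqrt{\hat h^3/\hat\theta}-\hat g)u^3$, which is positive by the second condition. This proves the claim.

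Now take $N=4$ and $N_\chi=5N_f/2$, so that $n=9$, $b=4$, $T=1$ and $p=8/13$. With $(F_1,F_2,F_3)=(B_1,13B_2,13B_3)$, the fixed point equations are the vanishing of
\bea
F_1&=&9h^2(1-h)+\frac{64x}{125}\Bigl(8x^2-3x-\frac{20}{9}\Bigr),\nonumber\\
F_2&=&3h^2(4-5h)-8xh(2-3h)\nonumber\\
&&+\,52g(g+2h-3gh)+\frac{32}{3}h\,,\\
F_3&=&13g^2(1-g)+5h(h+2g-3gh)+\frac{32}{9}g\,.\nonumber
\eea
At given $g$, the equation $F_3=0$ is a quadratic for $h$, of which we take the positive root, and $F_2=0$ is linear in $x$. This gives
\be\label{tab}
\begin{array}{c|ccc}
g&h&x&F_1\\ \hline
-0.085&\ 0.25880\ &\ 0.43440\ &-0.0015\\
-0.086&0.25990&0.42553&+0.0032
\end{array}
\ee
Consider the box $x\in[0.42,0.44]$, $h\in[0.258,0.260]$, $g\in[-0.086,-0.085]$. On it, the entries of the Jacobian $J=\pa(F_1,F_2,F_3)/\pa(x,h,g)$ lie in the ranges
\be\label{J}
\begin{pmatrix}[-0.27,-0.11]&[2.8,2.9]&0\\ [-2.6,-2.5]&[2.1,2.5]&[24.8,25.1]\\ 0&[2.3,2.5]&[2.6,2.7]\end{pmatrix}.
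\ee
Along the curve $F_2=F_3=0$ these ranges imply $-1.18<dh/dg<0$ and $0<dx/dg<10.1$. The curve thus stays in the box between the two rows of (\ref{tab}). Since $F_1$ changes sign, there is a fixed point in the box. Interpolation locates it at
\be\label{fp4}
(x,h,g)\simeq(0.431,\ 0.259,\ -0.0853)\,,\quad\lambda^2\simeq8.2\,.
\ee
The whole box satisfies (\ref{crit}). Indeed $x\le0.44<0.506<\theta p$. Moreover $\hat\theta=\pi^2/16$ and $0.774\le\hat h\le0.78$, so
\be
\hat g\le0.516<0.585<3\hat h-\frac8\pi\hat h^{3/2}\,.
\ee
The fixed point therefore has a stable vacuum.

It is also nondegenerate, because both terms of
\be
\det J=J_{11}(J_{22}J_{33}-J_{23}J_{32})-J_{12}J_{21}J_{33}
\ee
are positive by (\ref{J}). The linearization of (\ref{betas}) is $J$ with its rows rescaled and the first row reversed in sign. It is tridiagonal with positive products of opposite off-diagonal entries, so its eigenvalues are real. Its trace is positive and its determinant is negative, so exactly one eigenvalue is negative. At (\ref{fp4}) the three sextic singlets have dimensions
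\be\label{dims}
\Delta\simeq3-\frac{2.2}{N_f}\,,\quad3+\frac{0.6}{N_f}\,,\quad3+\frac{3.8}{N_f}\,.
\ee
Since (\ref{tilt}) does not involve $w$, the Jacobian of all four marginal couplings is block triangular and invertible. The zero can therefore be corrected order by order in $1/N_f$, and it persists for nearby values of $N_\chi/N_f$. The inequalities (\ref{crit}) are strict, so these small shifts preserve them.

We turn to large $N$, taken after the large-$N_f$ limit with $x$, $\hat h$ and $\hat g$ fixed. For $\hat h\ne0$ the functions $B_1$, $B_2/h$ and $N^2B_3$ are rational in $1/N$ and regular at $1/N=0$. There the fixed point equations become
\bea
&&\frac{\hat h^2}{2}+\frac{p^2x}{q^3}\Bigl[x(q-p+px)-\frac{4q}{9}\Bigr]=0\,,\nonumber\\
&&\frac43p-2px-\frac{\hat g}{2}=0\,,\label{lim}\\
&&\frac{\hat g^2}{8}+q\hat h^2-\frac49p\hat g=0\,.\nonumber
\eea
The last two are solved by
\be
\hat g=4p\Bigl(\frac23-x\Bigr),\quad\hat h^2=\frac{2p^2}{q}\Bigl(\frac23-x\Bigr)\Bigl(\frac29+x\Bigr),
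\ee
and the first then reads
\be
px^3-p^2x^2-\frac49pqx+\frac{4}{27}q^2=0\,.
\ee
For $N_\chi=6NN_f/5$ we have $p=5/11$, and this cubic is proportional to
\be
165x^3-75x^2-40x+16\,.
\ee
It takes the signs $-,+,-,+$ at $x=-1,\ 0.346,\ 0.347,\ 1$, so it has a simple root with $0.346<x<0.347$. At this root $0.581<\hat g<0.584$, and we choose the positive solution $0.371<\hat h<0.372$. Both conditions (\ref{crit}) hold, since
\bea
&&x<0.347<0.373<\theta p\,,\nonumber\\
&&\hat g<0.584<0.614<3\hat h-2\sqrt{\hat h^3/\theta}\,.
\eea
The variables $\hat g$ and $\hat h$ were eliminated with nonzero derivatives $-1/2$ and $2q\hat h$, and the remaining root is simple. The Jacobian of (\ref{lim}) is therefore invertible. By the implicit function theorem the solution continues to all sufficiently large $N$, where it remains nondegenerate and satisfies (\ref{crit}). This completes the derivation of the main result.

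Two features of these fixed points deserve comment. First, they differ from the Wilson-Fisher theory already at leading order in $1/N_f$. In the three-point function of $X$, the free triangle is proportional to $1/(k_1k_2k_3)$ and the sextic vertex adds $-192g/(4k_1\cdot4k_2\cdot4k_3)$. The two-point function is unchanged, so the OPE coefficient is multiplied by $1-3g$, which is about $1.26$ for $N=4$. Second, the large-$N$ family has
\be
\lambda^2\simeq\frac{56}{N^2}\,.
\ee
The subdeterminant coupling keeps the sign chosen in \cite{LMMP}, but conformal invariance fixes its size so that the $\lambda^2N^3$ term of (\ref{old}) becomes linear in $N$.

To summarize, the $d=3$ subdeterminant model has no stable vacuum by itself, and the other $O(N)\times O(N_f)$ sextic couplings do not produce a stable interacting zero. After adding one vector and making the singlet channel critical, it has isolated fixed points with real couplings and a positive effective potential. For $N=4$ one sextic operator is weakly relevant, so this is an ultraviolet fixed point of the kind found in \cite{Pisarski}, now lying inside the stability region. As usual, the singlet operators of dimension near one and two must be tuned. We have not treated the intermediate values of $N$, estimated how large $N_f$ must be, or followed the flow along the relevant sextic direction. The first and last of these questions can be addressed directly with (\ref{B}) and (\ref{crit}).

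\end{document}
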